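\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Rigidity and stability of Darboux transformations for CMV matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cantero, Marcell\'an, Moral and Vel\'azquez characterized the degree one Darboux transformations of CMV matrices by the 3-band structure of the matrix which connects the two bases of orthonormal Laurent polynomials. We show that much less is needed, in every degree $d$. It suffices that infinitely many rows, however far apart, fit into a band of $2d+2$ diagonals. For absolutely continuous measures it even suffices that the norm $\eps_n$ of the part of the $n$-th row outside this band tends to zero along a subsequence.

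The second statement follows from a stability inequality with an absolute constant. The square root of the ratio of the two weights lies within $L^1$ distance $2\liminf\eps_n$ of the square root of a Hermitian Laurent polynomial of degree at most $d$. No Szeg\H o condition is assumed, nor any regularity of the weights, their supports or the Schur parameters. The exponent $1$ is optimal.

For arbitrary measures we find a rate of decay of $\eps_n$ which forces a Darboux transformation, and we prove that it is sharp. Further examples show that the remaining hypotheses cannot be removed.

\medskip
\noindent{\it Mathematics Subject Classification}: 42C05, 47B36, 15A23.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:INT}

Darboux transformations for CMV matrices were introduced by Cantero, Marcell\'an, Moral and Vel\'azquez \cite{CMMV}. Given a CMV matrix $\cC$ and a Hermitian Laurent polynomial $\ell$, one takes the Cholesky factorization $\ell(\cC)=AA^+$ and obtains a new CMV matrix $\cD=A^{-1}\cC A$. The main characterization, \cite[Theorem 3.2]{CMMV}, identifies the transformations of degree one with the modifications $d\nu=\ell\,d\mu$ of the associated measures. It also recognizes them from the orthonormal Laurent polynomials $\chi_n$ of $\mu$ and $\omega_n$ of $\nu$: apart from proportional measures, they are the pairs with
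\begin{equation}\label{eq:old}
\chi_n\in\spn\{\omega_{n-2},\omega_{n-1},\omega_n\}\qquad\text{for all } n\ge2.
\end{equation}

The passage from a modification of the measure to a short linear relation is well understood in any degree. It is the subject of the Christoffel formulas on the unit circle \cite{GM,IR}, of \cite[Section 8.1]{CMMV}, and of the extension to general sesquilinear forms by Ariznabarreta, Ma\~nas and Toledano \cite{AMT}. On the real line, Gutleb, Olver and Slevinsky \cite{GOS} treat rational modifications by band factorizations and use them to approximate more general ones, while Webb and Olver \cite{WO} relate the boundedness of the connection matrix to that of $d\nu/d\mu$. The opposite passage belongs to the theory of quasi-orthogonality, for which we refer to \cite{AM,MPS}. The results known to us in this direction assume, as \eqref{eq:old} does, an exact relation for all large degrees.

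This paper weakens both requirements: the relation may be approximate, and it may hold only along a subsequence. Fix $d\ge0$ and let $\eps_n$ be the distance in $L^2_\nu$ from $\chi_n$ to $\spn\{\omega_{n-2d-1},\dots,\omega_n\}$. Our first main result, Theorem~\ref{thm:rigid}, says that $\cC$ and $\cD$ are related by a Darboux transformation of degree at most $d$ as soon as $\eps_n=0$ for infinitely many $n$. More generally, it is enough that $\liminf\eps_nM_n=0$, where $M_n$ is the size in $L^2_\nu$ of the first and second kind polynomials of $\mu$.

The rate $1/M_n$ is sharp, but it is needed only to control the singular parts of the measures. The central result, Theorem~\ref{thm:stable}, provides a Hermitian Laurent polynomial $\ell$ of degree at most $d$ such that the absolutely continuous weights $\mu'$, $\nu'$ satisfy
\begin{equation}\label{eq:intro}
\int_{\{\mu'>0\}}\left|\sqrt{\nu'/\mu'}-\sqrt{\ell}\,\right|\frac{d\theta}{2\pi}\;\le\;2\liminf_{n\to\infty}\eps_n .
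\end{equation}
For absolutely continuous measures there is thus a dichotomy: either $\eps_n$ vanishes identically or it is eventually bounded away from zero. The following table compares the conditions which guarantee a Darboux transformation.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
& \cite[Theorem 3.2]{CMMV} & This paper\\ \hline
Degree & one & any $d$\\ \hline
Consecutive terms allowed & $3$ & $2d+2$ (optimal)\\ \hline
Indices $n$ & all & any infinite set\\ \hline
Error, arbitrary measures & $0$ & $o(1/M_n)$ (sharp)\\ \hline
Error, absolutely continuous measures & $0$ & $o(1)$\\ \hline
Quantitative form & none & inequality \eqref{eq:intro}\\ \hline
\end{tabular}
\end{center}

In the Szeg\H o class an inequality like \eqref{eq:intro} can be read off from the classical asymptotics of orthogonal polynomials. The difficulty in general is that the polynomials need not have any limit, and $\{\mu'>0\}$ is an arbitrary Borel set. We replace Szeg\H o's asymptotics by Proposition~\ref{prop:asym}, valid along subsequences for every measure which is not singular. It extends the theorem of M\'at\'e, Nevai and Totik \cite{MNT} that $|\varphi_n|\sqrt{\mu'}\to1$ in $L^2$ when $\mu'>0$ a.e., where $\varphi_n$ are the orthonormal polynomials. Its proof uses the Blaschke products $\varphi_n/\varphi_n^*$, as in Khrushchev's work \cite{Kh}. The principle that absolutely continuous spectrum constrains all subsequential limits is that of Remling's theorem \cite{Re} and its CMV version \cite{BRZ}, although we do not use those theorems.

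The paper is organized as follows. Section~\ref{sec:DEF} fixes the notation and expresses $\eps_n$ in terms of ordinary polynomials. Section~\ref{sec:RIG} proves Theorem~\ref{thm:rigid}. The asymptotic result is obtained in Section~\ref{sec:ASY} and applied in Section~\ref{sec:STA} to prove \eqref{eq:intro}. Examples concerning optimality close Sections~\ref{sec:RIG} and \ref{sec:STA}, and Section~\ref{sec:CO} lists what remains open.

\section{Zig-zag bases and the band defect}
\label{sec:DEF}

By a measure we mean a finite positive Borel measure on the unit circle $\T$ with infinite support. We write $d\mu=\mu'dm+d\mu_s$ for the Lebesgue decomposition, where $dm=d\theta/2\pi$, and $\Sigma_\mu=\{\mu'>0\}$. The inner product and norm of $L^2_\mu$ are $\langle\cdot,\cdot\rangle_\mu$ and $\|\cdot\|_\mu$. The open unit disk is $\D$.

Let $\PP_n=\spn\{1,\dots,z^n\}$ and
$$
\LL_{2k}=\Lambda_k=\spn\{z^{-k},\dots,z^k\},\qquad \LL_{2k+1}=\spn\{z^{-k},\dots,z^{k+1}\}.
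$$
A Laurent polynomial $f$ is Hermitian if it equals $f_*(z)=\ov{f(1/\ov z)}$, that is, if it is real on $\T$. We denote by $\HH_d$ the set of Hermitian elements of $\Lambda_d$.

The orthonormal polynomials of $\mu$, with positive leading coefficients, are $\varphi_n$, and $\varphi_n^*=z^n\varphi_{n*}$. We will use the following classical facts, all contained in \cite{Si}.
\begin{itemize}
\item[(P1)] Probability measures correspond to sequences $(a_n)_{n\ge1}$ of Schur parameters in $\D$, and weak convergence corresponds to termwise convergence. With $\rho_n=\sqrt{1-|a_n|^2}$,
$$
\rho_n\varphi_n=z\varphi_{n-1}+a_n\varphi_{n-1}^*,\qquad
\rho_nz\varphi_{n-1}=\varphi_n-a_n\varphi_n^*,\qquad
\rho_n\varphi_{n-1}^*=\varphi_n^*-\ov a_n\varphi_n .
$$
\item[(P2)] The polynomial $\varphi_n^*$ has no zeros in $\ov\D$ and is orthogonal to $z,\dots,z^n$. Moreover, $\int f\,d\mu=\int f|\varphi_n|^{-2}dm$ for $f\in\Lambda_n$, so $|\varphi_n|^{-2}dm\to d\mu$ weakly. Conversely, any $P\in\PP_n$ with $P(0)>0$ and no zeros in $\ov\D$ is the polynomial $\varphi_n^*$ of the Bernstein--Szeg\H o measure $|P|^{-2}dm$, which has $a_k=0$ for $k>n$.
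\item[(P3)] $(1-\ov\zeta z)\sum_{k<n}\ov{\varphi_k(\zeta)}\varphi_k(z)=\ov{\varphi_n^*(\zeta)}\varphi_n^*(z)-\ov{\varphi_n(\zeta)}\varphi_n(z)$.
\item[(P4)] The second kind polynomials $\hat\varphi_n$, generated by (P1) from the parameters $-a_n$ and the initial value $\hat\varphi_0=1/\varphi_0$, satisfy $\re(\hat\varphi_n^*/\varphi_n^*)=|\varphi_n|^{-2}$ on $\T$.
\end{itemize}

The orthonormal zig-zag basis $\chi=(\chi_0,\chi_1,\dots)^t$ of $\mu$ is given by $\chi_{2k}=z^{-k}\varphi_{2k}^*$ and $\chi_{2k+1}=z^{-k}\varphi_{2k+1}$, so that $\chi_0,\dots,\chi_n$ span $\LL_n$. The CMV matrix $\cC$ is defined by $z\chi=\cC\chi$, and it determines $\mu$ up to a positive factor. For a second measure $\nu$, the objects corresponding to $\cC,\chi_n,\varphi_n,a_n,\rho_n$ are denoted by $\cD,\omega_n,\psi_n,b_n,\sigma_n$.

Following \cite{CMMV}, we write $\cC\overset{\ell}{\mapsto}\cD$ if $\ell(\cC)=AA^+$ and $\cD=A^{-1}\cC A$ for a lower triangular matrix $A$ with positive diagonal, $A^+$ being its adjoint. After a positive rescaling of $\ell$, this factor is the connection matrix given by $\chi=A\omega$. The connection matrix makes sense for any pair of measures, and we will measure how far its rows are from a band.

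\begin{defn}
Given $d\ge0$, the {\sl band defect} of the pair $(\mu,\nu)$ at an index $n\ge2d+2$ is
$$
\eps_n=\Big(\sum_{j\le n-2d-2}|\langle\chi_n,\omega_j\rangle_\nu|^2\Big)^{1/2}
=\operatorname{dist}_{L^2_\nu}\big(\chi_n,\spn\{\omega_{n-2d-1},\dots,\omega_n\}\big).
$$
\end{defn}

To avoid distinguishing parities we use the bijection $J_n\colon\LL_n\to\PP_n$ given by $J_nf=z^{n/2}f$ for even $n$ and $J_nf=z^{(n+1)/2}f_*$ for odd $n$. On $\T$, the product $J_nf\,\ov{J_nh}$ is $f\ov h$ in the first case and its conjugate in the second. Also,
$$
J_n\chi_n=\varphi_n^*,\qquad J_n\omega_n=\psi_n^*,\qquad
J_n\LL_{n-2d-2}=V_n:=\spn\{z^{d+1},\dots,z^{n-d-1}\}.
$$
Therefore $\eps_n=\|e_n\|_\nu$, where $e_n$ is the orthogonal projection of $\varphi_n^*$ onto $V_n$ in $L^2_\nu$. Equivalently,
\begin{equation}\label{eq:dual}
\eps_n=\max\{|\langle\varphi_n^*,f\rangle_\nu|: f\in V_n,\ \|f\|_\nu=1\}.
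\end{equation}
The remaining part of $\varphi_n^*$ has the form familiar from the Christoffel formula of \cite{IR}.

\begin{lem}\label{lem:dec}
There exist $p_n,q_n\in\Lambda_d$ such that
\begin{equation}\label{eq:dec}
\varphi_n^*=q_n\psi_n^*+p_n\psi_n+e_n,\qquad q_nq_{n*}-p_np_{n*}\in\HH_d .
\end{equation}
\end{lem}

\begin{proof}
The $2d+2$ polynomials $z^j\psi_{n-d}^*$, $z^j\psi_{n-d}$, $0\le j\le d$, lie in $\PP_n$ and are orthogonal to $V_n$ in $L^2_\nu$. They are independent, because $\psi_{n-d}$ is coprime to $\psi_{n-d}^*$ and has degree greater than $d$. Since $V_n$ has codimension $2d+2$ in $\PP_n$, we get $\varphi_n^*-e_n=q\psi_{n-d}^*+p\psi_{n-d}$ with $p,q\in\PP_d$. In particular $qq_*-pp_*\in\HH_d$. By (P1),
$$
q\psi_{k-1}^*+p\psi_{k-1}=\frac{q-b_kz^{-1}p}{\sigma_k}\,\psi_k^*+\frac{z^{-1}p-\ov b_kq}{\sigma_k}\,\psi_k ,
$$
and this change of coefficients preserves $|q|^2-|p|^2$ on $\T$. Applying it $d$ times gives \eqref{eq:dec}.
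\end{proof}

\section{Darboux for CMV from a subsequence of rows}
\label{sec:RIG}

A measure $\nu$ has the form $\ell\,d\mu$ with $\ell\in\HH_d$ exactly when it annihilates the Laurent polynomials which are orthogonal to $\Lambda_d$ in $L^2_\mu$. The next lemma shows that any one of these conditions can be tested on a single row of the connection matrix, provided that the row is far enough down. It develops the classical observation, contained in (P2), that $\varphi_n$ alone determines the moments up to order $n$.

\begin{lem}\label{lem:test}
Let $h\in\HH_k$, $k>d$, be orthogonal to $\Lambda_d$ in $L^2_\mu$. There is a Laurent polynomial $r$ such that, for every $n>k+d$,
$$
f_n:=h\hat\varphi_n^*+r\varphi_n^*\in V_n,\qquad\quad h=\re\big(f_n\ov{\varphi_n^*}\big)\ \text{ on }\T .
$$
\end{lem}

\begin{proof}
Put
$$
r(z)=\int\frac{\zeta+z}{\zeta-z}\,(h(\zeta)-h(z))\,d\mu(\zeta),\qquad
G_n(z)=\int\frac{\zeta+z}{\zeta-z}\,\frac{h(\zeta)}{|\varphi_n(\zeta)|^2}\,dm(\zeta).
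$$
The first integrand is a Laurent polynomial of degree at most $k$ in each variable. By (P2), $d\mu$ may be replaced there by $|\varphi_n|^{-2}dm$. By (P4), the Herglotz integral of $|\varphi_n|^{-2}dm$ is $\hat\varphi_n^*/\varphi_n^*$, this quotient being real at the origin. Hence $G_n=h\hat\varphi_n^*/\varphi_n^*+r=f_n/\varphi_n^*$ for $0<|z|<1$. Taking real parts of boundary values gives $h=\re(f_n\ov{\varphi_n^*})$.

For $0\le j\le d$ we have $\int\zeta^{-j}h|\varphi_n|^{-2}dm=\int\zeta^{-j}h\,d\mu=0$. Thus $G_n=O(z^{d+1})$ at the origin, and $f_n$ is a polynomial divisible by $z^{d+1}$. Finally, in the identity
$$
z^{-n}\varphi_nf_n=2h-\varphi_n^*f_{n*}
$$
the highest power on the left is $\deg f_n$, while no power on the right exceeds $n-d-1$. So $f_n\in V_n$.
\end{proof}

The size of the test functions $f_n$ is controlled by
\begin{equation}\label{eq:M}
M_n:=\|\varphi_n\|_\nu+\|\hat\varphi_n\|_\nu\le C\,\Pi_n,\qquad \Pi_n:=\prod_{k=1}^n\frac{1+|a_k|}{\rho_k},
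\end{equation}
where the inequality, with $C$ independent of $n$, follows from (P1). We can now prove the first main result.

\begin{thm}\label{thm:rigid}
For any measures $\mu$, $\nu$ and any $d\ge0$, the following statements are equivalent:
\begin{itemize}
\item[(i)] $\cC\overset{\ell}{\mapsto}\cD$ for some $\ell\in\HH_d$.
\item[(ii)] $d\nu=\ell\,d\mu$ for some $\ell\in\HH_d$.
\item[(iii)] $\chi_n\in\spn\{\omega_{n-2d-1},\dots,\omega_n\}$ for infinitely many $n$.
\item[(iv)] There is $\ell\in\HH_d\setminus\{0\}$ such that $\ell\omega_n\in\spn\{\chi_{n-1},\dots,\chi_{n+2d}\}$ for infinitely many $n$.
\item[(v)] $\liminf_{n\to\infty}\eps_nM_n=0$.
\end{itemize}
In that case the relations in (iii) and (iv) hold for all $n$, without the terms $\omega_{n-2d-1}$ and $\chi_{n-1}$.
\end{thm}

\begin{proof}
\fbox{$(i)\Leftrightarrow(ii)$}\; This is the argument of \cite{CMMV}, based on the identity $\ell(\cC)=\int\chi\chi^+\ell\,d\mu$. If $d\nu=\ell\,d\mu$ and $\chi=A\omega$, then $\ell(\cC)=AA^+$ and $\cC A=A\cD$. Conversely, under (i) the basis $A^{-1}\chi$ is orthonormal for $\ell\,d\mu$. This is therefore a positive measure with CMV matrix $A^{-1}\cC A=\cD$, hence a positive multiple of $\nu$.

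\smallskip\noindent
\fbox{$(ii)\Rightarrow(iii),(iv)$}\; We have $\ell\,\LL_k\subset\LL_{k+2d}$. So $\chi_n$ is orthogonal to $\LL_{n-2d-1}$ in $L^2_\nu$, and $\ell\omega_n\in\LL_{n+2d}$ is orthogonal to $\LL_{n-1}$ in $L^2_\mu$. This also gives the last assertion of the theorem.

\smallskip\noindent
\fbox{$(iii)\Rightarrow(v)\Rightarrow(ii)$}\; The first implication is trivial. If $h$ is as in Lemma~\ref{lem:test}, then \eqref{eq:dual} gives, for all large $n$,
$$
\Big|\int h\,d\nu\Big|\le|\langle\varphi_n^*,f_n\rangle_\nu|\le\eps_n\|f_n\|_\nu\le(\|h\|_\infty+\|r\|_\infty)\,\eps_nM_n .
$$
Thus (v) implies $\int h\,d\nu=0$. Take $\ell\in\HH_d$ such that $\int f\,d\nu=\int f\ell\,d\mu$ for all $f\in\HH_d$. The two sides also agree, both being zero, when $f$ is Hermitian and orthogonal to $\HH_d$ in $L^2_\mu$. Hence they agree on all Laurent polynomials, and $d\nu=\ell\,d\mu$.

\smallskip\noindent
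\fbox{$(iv)\Rightarrow(ii)$}\; For the indices in (iv), $\ell\omega_n$ is orthogonal to $\LL_{n-2}$ in $L^2_\mu$. Since $\ell$ is real, applying $J_n$ shows that $\int f\ov{\psi_n^*}\ell\,d\mu=0$ for $f\in\spn\{z,\dots,z^{n-1}\}$. Lemma~\ref{lem:test}, applied to $\nu$ with $d=0$, now gives $\int h\ell\,d\mu=0$ for every Hermitian $h$ with $\int h\,d\nu=0$. So $\ell\,d\mu=c\,d\nu$ with $c$ real, and $c\ne0$ because $\mu$ has infinite support.
\end{proof}

The number of terms in (iii) is the largest possible, since a transformation of degree $d+1$ gives a relation with $2d+3$ terms. Note also that the restriction $\ell\notin\spn\{\chi_1,\chi_2\}$ of \cite[Theorem 3.2(iv)]{CMMV} is not needed.

The implication $(iii)\Rightarrow(ii)$ has no analogue for Jacobi matrices. Adding a mass at the origin to a symmetric measure on the real line preserves all the orthonormal polynomials of odd degree, yet it is not a polynomial modification.

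We finish the section with two examples which mark the limits of the theorem.

\begin{ex}\label{ex:rate}
{\it The rate in (v) is sharp, whatever the moduli of the Schur parameters.}

Let $\mu$ have arbitrary Schur parameters $a_n\in(-1,0]$, and let $\nu=\mu+\delta_1$. Then (ii) fails in every degree, because $\ell-1$ would have infinitely many zeros. From (P1) we get $\varphi_n^*(1)=\varphi_0/\Pi_n$. For $f\in V_n$ we have $\langle\varphi_n^*,f\rangle_\nu=\varphi_n^*(1)\ov{f(1)}$ and $|f(1)|\le\|f\|_\nu$. Hence $\eps_n\le\varphi_0/\Pi_n$, and $\eps_nM_n$ is bounded by \eqref{eq:M}.
\end{ex}

\begin{ex}\label{ex:tri}
{\it Three terms in unrestricted positions are not enough, even for all $n$.}

Take $\nu=m$, so that the $\omega_j$ are monomials. We construct $\mu$ with real Schur parameters, infinitely many of them non-null, such that every $\varphi_n$ has at most three terms. The polynomials $P_n=\varphi_n^*/\varphi_n^*(0)$ satisfy
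$$
P_n(z)=P_{n-1}(z)+a_nz^nP_{n-1}(1/z).
$$
Choose $a_1=-s$, $a_2=-t$ with $s,t\in(0,1)$ algebraically independent over $\mathbb Q$, so that $P_2=1-s(1-t)z-tz^2$. Suppose that $P_N=1-xz^j-yz^k$, where $j,k\ge1$ are distinct, $N=\max\{j,k\}$, and $x,y>0$ are algebraically independent. Label the terms so that $y<x$. Set $a_n=0$ for $N<n<j+k$ and $a_{j+k}=-y/x$. Then
$$
P_{j+k}=1-x\Big(1-\frac{y^2}{x^2}\Big)z^j-\frac yx\,z^{j+k}.
$$
The two new coefficients are positive and generate the same field as $x,y$, so the construction continues forever.

If $dm=\ell\,d\mu$, the finiteness and positivity of $\mu$ would force $\ell>0$ on $\T$. By the Fej\'er--Riesz theorem and (P2), the $a_n$ would then vanish eventually. Thus no Darboux transformation of any degree maps $\cC$ to $\cD$.
\end{ex}

\section{Asymptotics on the absolutely continuous support}
\label{sec:ASY}

To dispense with the factor $M_n$ we need a description of $\varphi_n$ on $\Sigma_\mu$. It will be given in terms of the finite Blaschke products $B_n=\varphi_n/\varphi_n^*$. We identify functions of the Hardy space $H^2$ with their boundary values, and we use two standard facts on weak convergence.
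\begin{itemize}
\item[(W1)] A bounded sequence in $H^2$ converges weakly in $L^2_m$ iff it converges pointwise in $\D$, and the limits coincide.
\item[(W2)] If finite positive measures $\lambda_n$ converge weakly to $\lambda$, $K$ is compact and $h\ge0$ is continuous on $K$, then $\limsup\int_Kh\,d\lambda_n\le\int_Kh\,d\lambda$.
\end{itemize}
For $z=e^{i\theta}$, $0\le\theta<2\pi$, we set $z^{n/2}=e^{in\theta/2}$ and $X_n=z^{-n/2}\varphi_n^*$. Then $\ov X_n=z^{-n/2}\varphi_n=B_nX_n$.

\begin{prop}\label{prop:asym}
Suppose that $m(\Sigma_\mu)>0$. Every infinite set of indices contains a subsequence along which the following holds.
\begin{itemize}
\item[(a)] $B_n$ converges in $\D$ to an analytic function $\beta$, with $|\beta|<1$ a.e.\ on $\Sigma_\mu$ and
\begin{equation}\label{eq:mass}
\int_{\Sigma_\mu}\frac{1+|\beta|^2}{1-|\beta|^2}\,dm\le1 .
\end{equation}
\item[(b)] Define $U_n$ a.e.\ on $\Sigma_\mu$ by either of the equivalent formulas
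\begin{equation}\label{eq:U}
U_n=\sqrt{\frac{\mu'}{1-|\beta|^2}}\;X_n\,(1-\ov\beta B_n),\qquad\quad
\sqrt{\mu'}\,X_n=\frac{U_n+\ov\beta\,\ov U_n}{\sqrt{1-|\beta|^2}} .
\end{equation}
There are compact sets $K\subset\Sigma_\mu$, with $m(\Sigma_\mu\setminus K)$ arbitrarily small, on which $\mu'$ and $\beta$ are continuous, $|\beta|<1$, and
\begin{equation}\label{eq:Ulim}
\int_K\big|\ov U_n-U_n^{-1}\big|^2dm\to0,\qquad\quad \int_KhU_n^2\,dm\to0\quad\text{for all } h\in L^\infty(K).
\end{equation}
In particular, $|U_n|\to1$ in $L^2(K)$.
\end{itemize}
\end{prop}

\begin{proof}
The idea is to bound the means of both $|U_n|^2$ and $|U_n|^{-2}$ by one. Pass to a subsequence such that $B_n\to\beta$ locally uniformly in $\D$, and such that $d\tau_n=|\varphi_n|^2d\mu$ and $B_n\,d\tau_n$ have weak limits $d\tau$ and $d\tilde\tau$. Note that $|\tilde\tau|\le\tau$. Call a compact set $K\subset\Sigma_\mu$ regular if $\mu_s(K)=\tau_s(K)=0$ and the restrictions of $\mu'$ and $\beta$ to $K$ are continuous. By Lusin's theorem, every measurable subset of $\Sigma_\mu$ is exhausted in measure by regular sets. Below, $K$ is regular.

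\smallskip\noindent{\it First bound.}
Divide (P3) by $1-\ov\zeta z$ and take the norm in $L^2_\mu$ with respect to $z$. Evaluating $\sum_{k<n}|\varphi_k(\zeta)|^2$ by (P3) again, we obtain
$$
\int\frac{1-|\zeta|^2}{|1-\ov\zeta z|^2}\,\big|1-\ov{B_n(\zeta)}B_n(z)\big|^2d\tau_n(z)=1-|B_n(\zeta)|^2,\qquad\zeta\in\D .
$$
Expand the square, using $|B_n|=1$ on $\T$, and let $n\to\infty$. Then let $\zeta$ tend radially to $\T$. Fatou's theorem on Poisson integrals gives
$$
(1+|\beta|^2)\,\tau'-2\re(\ov\beta\,\tilde\tau')=1-|\beta|^2\qquad\text{a.e.}
$$
Let $c$ be a continuous extension of $\beta|_K$ to $\T$. The positive measures $|1-\ov cB_n|^2d\tau_n$ converge weakly to $(1+|c|^2)\,d\tau-2\re(\ov c\,d\tilde\tau)$, whose restriction to $K$ is $(1-|\beta|^2)\,dm$. By (W2), for any continuous $h\ge0$ on $K$,
\begin{equation}\label{eq:first}
\limsup\int_Kh\,|1-\ov\beta B_n|^2|\varphi_n|^2\mu'\,dm\le\int_Kh\,(1-|\beta|^2)\,dm .
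\end{equation}

\noindent{\it Second bound.}
For $j\ge1$ we have $B_n^j|\varphi_n|^{-2}=z^nB_n^{j-1}/(\varphi_n^*)^2$ on $\T$. This function has $L^1$ norm $\mu(\T)$, and its Fourier coefficients of index less than $n$ vanish. Hence $B_n^j|\varphi_n|^{-2}dm\to0$ weakly. For any continuous $c\colon\T\to\D$ it follows that
$$
\frac{1-|c|^2}{|1-\ov cB_n|^2}\,\frac{dm}{|\varphi_n|^2}=\Big(1+2\re\sum_{j\ge1}\ov c^{\,j}B_n^j\Big)\frac{dm}{|\varphi_n|^2}\longrightarrow d\mu\quad\text{weakly}.
$$
Every continuous $c\colon K\to\D$ extends to such a function, so (W2) with $h=1/\mu'$ yields
\begin{equation}\label{eq:second}
\limsup\int_K\frac{1-|c|^2}{|1-\ov cB_n|^2|\varphi_n|^2\mu'}\,dm\le m(K).
\end{equation}

\noindent{\it Conclusion.}
Suppose first that $|\beta|=1$ on $K$, and let $0<t<1$. Since $|1-t\ov\beta B_n|^2=(1-t)^2+t|1-\ov\beta B_n|^2$ on $K$, inequality \eqref{eq:first} gives
$$
\limsup\int_K|1-t\ov\beta B_n|^2|\varphi_n|^2\mu'\,dm\le(1-t)^2 .
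$$
Combining this with \eqref{eq:second} for $c=t\beta$ by the Cauchy--Schwarz inequality, we get $m(K)^2\le\frac{1-t}{1+t}\,m(K)$. Letting $t\to1$ shows that $m(K)=0$. Thus $|\beta|<1$ a.e.\ on $\Sigma_\mu$.

Now let $|\beta|<1$ on $K$. Adding \eqref{eq:first} with $h=(1-|\beta|^2)^{-1}$ and \eqref{eq:second} with $c=\beta$,
$$
\limsup\int_K\big|\ov U_n-U_n^{-1}\big|^2dm=\limsup\int_K\big(|U_n|^2+|U_n|^{-2}-2\big)\,dm\le0 .
$$
This is the first limit in \eqref{eq:Ulim}. It implies $|U_n|\to1$ in $L^2(K)$, and also $\ov U_n^{\,2}-\ov U_n/U_n\to0$ in $L^1(K)$. Moreover,
$$
\frac{\ov U_n}{U_n}=\frac{B_n-\beta}{1-\ov\beta B_n}=\sum_{j\ge0}\ov\beta^{\,j}\big(B_n^{j+1}-\beta B_n^j\big).
$$
The series converges uniformly in $n$ on $K$, and each term tends weakly to zero by (W1). This proves the second limit. Finally, \eqref{eq:U} and \eqref{eq:Ulim} give
$$
1\ge\int_K|\varphi_n|^2\mu'\,dm\longrightarrow\int_K\frac{1+|\beta|^2}{1-|\beta|^2}\,dm ,
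$$
and \eqref{eq:mass} follows by exhaustion.
\end{proof}

Formula \eqref{eq:U} has a simple geometric meaning. The values of $X_n$ at a point of $\Sigma_\mu$ concentrate on an ellipse whose shape depends on the unknown function $\beta$, but whose area is always $\pi/\mu'$. In the next section we recover $\nu'/\mu'$ by comparing such areas.

\section{Stability of Darboux for CMV}
\label{sec:STA}

We now pass to the limit in the decomposition \eqref{eq:dec}. Set
$$
R_n=\frac{\varphi_n^*}{\psi_n^*},\qquad N_n=\|\chi_n\|_\nu,\qquad s_n=\|q_n\psi_n^*+p_n\psi_n\|_\nu .
$$
Then $N_n^2=s_n^2+\eps_n^2$, and $R_n\in H^2$ has norm $N_n$ by (P2). For any Borel set $E$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:RE}
\int_E|R_n|\sqrt{\mu'}\,dm\le\Big(\int_E|\psi_n|^{-2}dm\Big)^{1/2}\le\nu(\T)^{1/2}.
\end{equation}

Suppose that neither measure is singular. We call a subsequence {\sl adapted} if the conclusions of Proposition~\ref{prop:asym} hold along it for both measures. The objects corresponding to $B_n,\beta,U_n$ for $\nu$ will be denoted by $\Gamma_n,\gamma,W_n$. For any Laurent polynomials $p,q$, formula \eqref{eq:U} gives, a.e.\ on $\Sigma_\nu$,
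\begin{equation}\label{eq:tilde}
\sqrt{\nu'}\,z^{-n/2}(q\psi_n^*+p\psi_n)=\tilde q\,W_n+\tilde p\,\ov W_n,\qquad
\tilde q=\frac{q+\gamma p}{\sqrt{1-|\gamma|^2}},\quad \tilde p=\frac{p+\ov\gamma q}{\sqrt{1-|\gamma|^2}},
\end{equation}
and $|\tilde q|^2-|\tilde p|^2=|q|^2-|p|^2$. The following lemma supplies the compactness that we need.

\begin{lem}\label{lem:comp}
Suppose that neither $\mu$ nor $\nu$ is singular. Along an adapted subsequence:
\begin{itemize}
\item[(a)] There is $C$ such that $\|p_n\|_\infty+\|q_n\|_\infty\le Cs_n$ for all large $n$.
\item[(b)] If $\int_E|R_n|\sqrt{\mu'}\,dm=o(1+N_n)$ for some $E\subset\Sigma_\mu$ with $m(E)>0$, then $s_n=o(1+N_n)$.
\item[(c)] If $N_n\to\infty$, then $\eps_n/N_n\to1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $t_n=\|p_n\|_\infty+\|q_n\|_\infty$. If the claim fails, there is a further subsequence with $t_n>0$, $s_n/t_n\to0$ and $(p_n,q_n)/t_n\to(p,q)\ne(0,0)$ in $\Lambda_d\times\Lambda_d$. Take $K$ of positive measure as in Proposition~\ref{prop:asym}(b) for $\nu$. By \eqref{eq:tilde} and \eqref{eq:Ulim},
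$$
0=\lim\frac{s_n^2}{t_n^2}\ge\lim\int_K|\tilde qW_n+\tilde p\ov W_n|^2dm=\int_K\big(|\tilde q|^2+|\tilde p|^2\big)\,dm .
$$
So $p$ and $q$ vanish a.e.\ on $K$, and hence identically, a contradiction.

(b) Every weak limit point of the bounded sequence $R_n/(1+N_n)$ in $H^2$ vanishes on $E$, so it is zero. By (W1), both $R_n/(1+N_n)$ and $B_nR_n/(1+N_n)$ tend weakly to zero. Since $q_n\psi_n^*+p_n\psi_n\in\PP_n$ is orthogonal to $e_n$, (P2) gives
$$
s_n^2=\int\varphi_n^*\,\ov{(q_n\psi_n^*+p_n\psi_n)}\,\frac{dm}{|\psi_n|^2}=\int\big(\ov q_nR_n+\ov{p_nB_nR_n}\,\big)\,dm .
$$
By (a), $p_n/(1+N_n)$ and $q_n/(1+N_n)$ are bounded in the finite-dimensional space $\Lambda_d$. Therefore $s_n^2/(1+N_n)^2\to0$.

(c) By \eqref{eq:RE}, part (b) applies with $E=\Sigma_\mu$. It remains to use $N_n^2=s_n^2+\eps_n^2$.
\end{proof}

We are ready for the central result. At points where $\ell<0$ we understand $\sqrt\ell=i\sqrt{|\ell|}$, so that the inequality also controls the negative part of $\ell$ on $\Sigma_\mu$.

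\begin{thm}\label{thm:stable}
Let $\mu$, $\nu$ be measures, $\mu$ not singular, and let $d\ge0$. If $\eps:=\liminf\eps_n$ is finite, then $\nu'=0$ a.e.\ outside $\Sigma_\mu$, and there exists $\ell\in\HH_d$ such that
\begin{equation}\label{eq:stable}
\int_{\Sigma_\mu}\left|\sqrt{\nu'/\mu'}-\sqrt\ell\,\right|dm\le2\eps .
\end{equation}
\end{thm}

\begin{proof}
If $\nu$ is singular, take $\ell=0$. Otherwise choose an adapted subsequence with $\eps_n\to\eps$. By Lemma~\ref{lem:comp}(c), $N_n$ is bounded along it. By Lemma~\ref{lem:comp}(a), after a further extraction we may assume that $p_n\to p$ and $q_n\to q$ in $\Lambda_d$, and that $R_n\to R$ weakly in $H^2$. Put
$$
\ell=qq_*-pp_*,\qquad\quad g=\nu'/\mu'\quad\text{on }\Sigma_\mu .
$$
Lemma~\ref{lem:dec} shows that $\ell\in\HH_d$.

\smallskip\noindent{\it Step 1: the supports.}
If $K$ is compact and $\mu(K)=0$, then (P2) and (W2) give
$$
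\int_K\sqrt{\nu'}\,dm\le N_n\Big(\int_K|\varphi_n|^{-2}dm\Big)^{1/2}\to0 .
$$
Such sets exhaust $\T\setminus\Sigma_\mu$ in measure, so $\nu'=0$ a.e.\ there.

Suppose next that $\Sigma_\mu\setminus\Sigma_\nu$ has positive measure. It contains a compact set $E$ with $m(E)>0$ and $\nu(E)=0$. The middle term of \eqref{eq:RE} then tends to zero, so $s_n\to0$ by Lemma~\ref{lem:comp}(b). Consequently $p=q=0$ and $\ell=0$. In every case, therefore, the integrand of \eqref{eq:stable} vanishes a.e.\ on $\Sigma_\mu\setminus\Sigma_\nu$.

It remains to prove that $\int_K|\sqrt g-\sqrt\ell|\,dm\le2\eps$, where $K$ is the intersection of two compact sets given by Proposition~\ref{prop:asym}(b) for $\mu$ and $\nu$. These intersections exhaust $\Sigma_\mu\cap\Sigma_\nu$ in measure.

\smallskip\noindent{\it Step 2: the mixed products.}
We claim that
\begin{equation}\label{eq:mixed}
\int_KhU_nW_n\,dm\to0,\qquad h\in L^\infty(K).
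\end{equation}
By \eqref{eq:Ulim}, $\ov{U_nW_n}-\ov U_n/W_n\to0$ in $L^1(K)$. By \eqref{eq:U}, there is a continuous function $c$ on $K$, independent of $n$, such that
$$
\frac{\ov U_n}{W_n}=c\,\frac{R_n(B_n-\beta)}{1-\ov\gamma\,\Gamma_n}=c\sum_{j\ge0}\ov\gamma^{\,j}\big(R_nB_n\Gamma_n^j-\beta R_n\Gamma_n^j\big).
$$
The series converges in $L^2(K)$ uniformly in $n$. By (W1), both terms in the bracket converge weakly to $R\beta\gamma^j$. This proves \eqref{eq:mixed}.

\smallskip\noindent{\it Step 3: a lower bound for the defect.}
Let $Q=\sqrt{g/(1-|\beta|^2)}$. From \eqref{eq:dec}, \eqref{eq:U} and \eqref{eq:tilde},
$$
\sqrt{\nu'}\,z^{-n/2}e_n=\big(QU_n-\tilde qW_n\big)+\big(\ov\beta Q\,\ov U_n-\tilde p\,\ov W_n\big)+o(1)\qquad\text{in }L^2(K).
$$
The product of the first bracket with the conjugate of the second is a combination of $U_n^2$, $U_nW_n$ and $W_n^2$ with fixed bounded coefficients. Its integral over $K$ tends to zero by \eqref{eq:Ulim} and \eqref{eq:mixed}. Apply the reverse triangle inequality to each bracket, and recall that $|U_n|,|W_n|\to1$ in $L^2(K)$. Since $\eps_n^2\ge\int_K|e_n|^2\nu'dm$, we obtain
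\begin{equation}\label{eq:delta}
\int_K\Delta^2\,dm\le\eps^2,\qquad\quad \Delta:=\sqrt{\big(Q-|\tilde q|\big)^2+\big(|\beta|Q-|\tilde p|\big)^2}.
\end{equation}

\noindent{\it Step 4: comparison of areas.}
At a point of $K$, consider the matrix
$$
\frac1{\sqrt{1-|\beta|^2}}\begin{pmatrix}1&-|\beta|\\-|\beta|&1\end{pmatrix}.
$$
It preserves the quadratic form $x^2-y^2$, and its norm is $\sqrt\lambda$, where $\lambda=(1+|\beta|)/(1-|\beta|)$. It maps $(Q,|\beta|Q)^t$ to $(\sqrt g,0)^t$. It maps $(|\tilde q|,|\tilde p|)^t$ to a vector $(x,y)^t$ with $x^2-y^2=|\tilde q|^2-|\tilde p|^2=\ell$. Hence $(x-\sqrt g)^2+y^2\le\lambda\Delta^2$.

For either sign of $x^2-y^2$ we have $\big|\sqrt{x^2-y^2}-|x|\big|\le|y|$. It follows that
$$
|\sqrt g-\sqrt\ell|\le|\sqrt g-x|+|y|\le\sqrt{2\lambda}\;\Delta .
$$
Finally, $\lambda\le2(1+|\beta|^2)/(1-|\beta|^2)$, so $\int_K2\lambda\,dm\le4$ by \eqref{eq:mass}. The Cauchy--Schwarz inequality and \eqref{eq:delta} give $\int_K|\sqrt g-\sqrt\ell|\,dm\le2\eps$.
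\end{proof}

In the case $\eps=0$ we can even replace the defect by a relative one.

\begin{cor}\label{cor:ac}
Suppose that $\mu$ is not singular and
\begin{equation}\label{eq:rel}
\liminf_{n\to\infty}\frac{\eps_n}{1+\|\chi_n\|_\nu}=0 .
\end{equation}
Then $\nu'=\ell\mu'$ a.e.\ for some $\ell\in\HH_d$. In particular, if $\mu$ and $\nu$ are absolutely continuous, statements (i)--(v) of Theorem~\ref{thm:rigid} are equivalent to \eqref{eq:rel}, and also to $\liminf\eps_n=0$.
\end{cor}

\begin{proof}
We may assume that $\nu$ is not singular. Along an adapted subsequence realizing \eqref{eq:rel}, $N_n$ is bounded by Lemma~\ref{lem:comp}(c). So $\liminf\eps_n=0$, and Theorem~\ref{thm:stable} gives $\nu'=\ell\mu'$ a.e. For absolutely continuous measures this is (ii), which in turn implies $\eps_n=0$ for all $n$.
\end{proof}

The last three examples concern the optimality of these results.

\begin{ex}\label{ex:exp}
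{\it For every $d$ and every $p>1$, inequality \eqref{eq:stable} fails for the $L^p$ norm, whatever the constant.}

Let $L=d+1$, $g(e^{i\theta})=1+\frac12\sin L\theta$ and $d\nu=g\,d\mu$. For $f\in V_n$, both $f$ and $z^Lf$ are orthogonal to $\varphi_n^*$ in $L^2_\mu$, and $z^{-L}f\in\PP_{n-1}$. Since $\varphi_n^*=\rho_n\varphi_{n-1}^*+\ov a_n\varphi_n$,
$$
|\langle\varphi_n^*,f\rangle_\nu|=\tfrac14|\langle\varphi_n^*,z^{-L}f\rangle_\mu|\le\tfrac14\rho_n\|f\|_\mu\le\rho_n\|f\|_\nu .
$$
Thus $\eps_n\le\rho_n$ for any $\mu$.

Now let $\frac12\le a<1$ and $\rho=\sqrt{1-a^2}$. The measure with constant Schur parameters $a$ has a weight which is positive exactly where $|\sin\frac\theta2|>a$; see \cite[Example 4.4]{CMMV}. Let $\mu$ be obtained from it by the substitution $z\mapsto z^{2L}$. Then $\Sigma_\mu=\{|\sin L\theta|>a\}$, and $a_n=a$ whenever $2L$ divides $n$. So $m(\Sigma_\mu)\ge2\rho/\pi$ and $\liminf\eps_n\le\rho$.

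For $\ell\in\HH_d$ and $z\in\Sigma_\mu$, the alternating sum of $\ell-1$ over the $2L$ points $e^{ij\pi/L}z\in\Sigma_\mu$ vanishes, while $g-1$ alternates in sign on them. At one of these points, therefore, $(\ell-1)(g-1)\le0$, which gives $|\sqrt g-\sqrt\ell|\ge|\sqrt g-1|>\frac1{10}$. Hence
$$
\|\sqrt g-\sqrt\ell\|_{L^p(\Sigma_\mu)}\ge\frac1{10}\Big(\frac\rho{\pi L}\Big)^{1/p},
$$
and this is not $O(\rho)$ as $\rho\to0$.
\end{ex}

\begin{ex}\label{ex:mass}
{\it In the last assertion of Corollary~\ref{cor:ac}, absolute continuity cannot be dropped for either measure.}

The monic orthogonal polynomials of $\mu=m+\delta_1$ are $z^n-\frac1{n+1}\sum_{j<n}z^j$, and their norms are at least one. With $\nu=m$ this gives $\eps_n\le\sqrt n/(n+1)\to0$.

In the other direction, $d\mu=|1-z|^{-1/2}dm$ is a circular Jacobi weight, with $a_n=-1/(4n-1)$; see \cite{IW}. With $\nu=\mu+\delta_1$, Example~\ref{ex:rate} gives $\eps_n\le\varphi_0/\Pi_n\to0$. In neither case is $\nu$ a Laurent polynomial modification of $\mu$.
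\end{ex}

\begin{ex}\label{ex:sing}
{\it Let $\nu=m$. For any sequence $r_n>0$ there is a singular $\mu$ with $\eps_n<r_n$ infinitely often.}

This shows that the hypothesis on $\mu$ is needed in Theorem~\ref{thm:stable} and Corollary~\ref{cor:ac}. It is enough to treat $d=0$, where $\eps_n$ is the Euclidean norm of the coefficients of $z,\dots,z^{n-1}$ in $\varphi_n^*$. We identify probability measures with their Schur sequences, which form a Baire space under termwise convergence. The set $O_N$ where $\eps_n<r_n$ for some $n>N$ is open.

To see that $O_N$ is dense, it suffices to approximate a Bernstein--Szeg\H o probability measure $dm/G$. Write $G=H+H_*$ with $H\in\PP_k$ and $H(0)>0$. For $t>0$ and $n>k$ put
$$
q=t+\frac H{2t},\qquad p=t-\frac{H_*}{2t},\qquad P=q+z^np\in\PP_n .
$$
We have $\re q>0$ on $\ov\D$ and $|q|^2-|p|^2=G>0$ on $\T$. Hence $P$ has no zeros in $\ov\D$, and $P(0)>0$. Moreover, $G/|P|^2$ is the real part on $\T$ of
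$$
\frac{q-z^np}{q+z^np}=1+O(z^{n-k}).
$$
So $|P|^{-2}dm\to dm/G$ weakly as $n\to\infty$, however $t$ depends on $n$. By (P2), the defect of $|P|^{-2}dm$ at the index $n$ is at most $\|H\|_m/t$. Normalizing the measure multiplies this defect by a factor which tends to one. Choosing $t$ large enough for each $n$ proves the density.

By Baire's theorem there is $\mu$ in all the $O_N$ which also satisfies the generic condition $\limsup|a_n|=1$. Such a measure is singular (Rakhmanov's lemma). Indeed, $B_n(0)=a_n$, so $B_n$ tends to a unimodular constant along a subsequence, which Proposition~\ref{prop:asym}(a) excludes when $m(\Sigma_\mu)>0$.
\end{ex}

\section{Conclusions and Outlook}
\label{sec:CO}

A Darboux transformation between CMV matrices can be recognized from any infinite set of rows of the connection matrix. For the absolutely continuous parts of the measures the recognition is stable, uniformly in the measures and in the degree. For the singular parts it needs a rate of convergence, and the rate of Theorem~\ref{thm:rigid}(v) is sharp. Two questions are left open.
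\begin{itemize}
\item We have not determined the best absolute constant in \eqref{eq:stable}. It lies between $1/\sqrt2$ and $2$. For the lower bound take $d=0$, $\mu=m$, and let $\nu$ be the restriction of $m$ to a half circle. Then $\eps_n\le\|\chi_n\|_\nu=1/\sqrt2$, while the integral is at least $1/2$.
\item For Jacobi matrices, an exact relation at all odd indices does not imply a polynomial modification of the measure. Which sets of indices force at least a rational one?
\end{itemize}

\end{document}
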